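# The accuracy of classical noise models for nuclear spin baths near clock transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and experiments on bismuth donors in silicon indicate that a nuclear spin bath acts like classical Gaussian noise near a clock transition (CT). We turn this observation into an error bound for the fully interacting bath, with no cluster truncation. The error in the echo amplitude is at most $K\mathcal Mw^4$. Here $w$ is an explicit back-action parameter that vanishes at the CT, $\mathcal M$ counts the spins that feel the hyperfine gradient, and $K$ depends only on the sequence length in units of the dipolar time. The hyperfine couplings may be arbitrarily strong. A Bell-type inequality for eight pulse sequences shows that this order is optimal: in the worst case no classical noise, Gaussian or otherwise, does better. The same inequality shows that every classical model can fail at long times arbitrarily close to a CT. We also give a Gaussian formula with a controlled error at all magnetic fields, including a high-field regime in which no classical noise model exists.

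*Introduction*. Noise spectroscopy and the design of dynamical decoupling (DD) sequences usually replace the environment of a qubit by a random classical field. A spin bath responds to the state of the qubit, whereas a classical field does not. The replacement therefore has an error, and predictions for new control sequences are only as reliable as our knowledge of that error.

Bismuth donors in silicon allow this back-action to be tuned through zero at a CT [1]. Ma, Wolfowicz, Li, Morton and Liu [2] compared a Gaussian noise model with cluster-expansion calculations and with experiment. They found agreement near the CT and growing disagreement away from it. They concluded that the bath is classical and Gaussian when the back-action is weak compared with the internal bath dynamics. Their evidence is numerical and experimental, and it leaves open whether a better classical model exists.

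Related tests have been made for other spin baths [3,4], and general conditions for a classical representation have been formulated in terms of multi-time correlations and quasiprobabilities [5,6]. Gaussian limits are known for baths of many independent modes [7] and for fluctuations of infinite lattices [8]. A Berry–Esseen rate is known for the static distribution of a lattice observable [9], and there are error bounds that compare two Gaussian baths [10]. We know of no earlier bound on the error of the classical model for an interacting spin bath under DD that is uniform in the hyperfine couplings, or that is matched by a lower bound for all classical noise.

In this Letter we prove both bounds. The proofs are in the Supplementary Material (SM) at the end.

*System and Hamiltonian*. We use the pure-dephasing model of Ref. [2], with secular dipolar couplings and ideal $\pi$ pulses. The bath consists of $M$ spins-1/2 at infinite temperature, with

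$$\beta=\sum_iA_iI_i^z,\qquad H_B=\sum_{i<j}h_{ij},\qquad h_{ij}=D_{ij}\left(I_i^+I_j^-+I_i^-I_j^+-4I_i^zI_j^z\right). \tag{1}$$

The real couplings $A_i$ and $D_{ij}=D_{ji}$ are arbitrary. We write $A_{ij}=A_i-A_j$ and $J=\max_i\sum_j|D_{ij}|$. The nuclear Zeeman term commutes with $\beta$ and $H_B$ and drops out.

For qubit state $|\pm\rangle$ the bath Hamiltonian is $P_\pm\beta+H_B$. Set

$$\bar P=\tfrac12(P_++P_-),\qquad \epsilon=P_+-P_-,$$

so that $\epsilon=0$ at a CT.

A sequence of $N$ pulses at times $t_k\in(0,t)$ defines a function $f(s)=\pm1$ that changes sign at each pulse. Let $F(s)=\int_0^sf$. We consider echo sequences, for which $F(t)=0$, and put

$$\tau=\max_s|F(s)|,\qquad T=t+N\tau .$$

For the Carr–Purcell–Meiboom–Gill sequence CPMG-$N$, $\tau=t/2N$ and $T=3t/2$. Absorbing signs into $f$ and the $A_i$, we take $\epsilon>0$ and $\bar P\ge0$.

The exact coherence is

$$L=\mathrm{tr}\,(U_-^\dagger U_+),\qquad U_\pm=\mathcal T\exp\Big\{-i\int_0^t\big[H_0\pm\tfrac12\epsilon f(s)\beta\big]ds\Big\}, \tag{2}$$

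where $H_0=\bar P\beta+H_B$ and $\mathrm{tr}=2^{-M}\mathrm{Tr}$. We use the operator norm $\|X\|$ and the Frobenius norm $\|X\|_F=(\mathrm{tr}X^\dagger X)^{1/2}$.

Throughout, $c$ denotes absolute constants and $K$ denotes factors bounded by $ce^{cJT}$. Both may change from line to line. If the spins occupy lattice sites and the couplings are cut off at a fixed distance, $K$ can be replaced by a polynomial in $JT$ whose coefficients depend only on the lattice and the cutoff.

*Semiclassical model and its error*. Classical Gaussian noise gives the coherence $e^{-\chi}$, where

$$\chi=\frac{\epsilon^2}{2}\int_0^t\!\!\int_0^t f(s)f(s')\,C(s-s')\,ds\,ds',\qquad C(s)=\mathrm{tr}\,(e^{iH_0s}\beta e^{-iH_0s}\beta). \tag{3}$$

This is the model of Ref. [2] whenever $P_+P_-\ge0$, and in particular near the CT.

To identify the small parameter, define

$$h_{ij}(x)=e^{ix\beta}h_{ij}e^{-ix\beta}=D_{ij}\left(e^{ixA_{ij}}I_i^+I_j^-+\text{h.c.}-4I_i^zI_j^z\right),\qquad H(x)=\sum_{i<j}h_{ij}(x).$$

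Up to a common factor that cancels in $U_-^\dagger U_+$, the operators $U_\pm$ are the propagators of

$$H\big(\bar Ps\pm\tfrac12\epsilon F(s)\big). \tag{4}$$

The back-action in Eq. (4) can be read in two ways. It shifts the phase of each flip-flop term by at most $\kappa_{ij}$. Alternatively, it changes the rate at which all the phases advance by a fraction $\eta$. These parameters are

$$\kappa_{ij}=\tfrac12\epsilon\tau|A_{ij}|,\qquad \eta=\frac{\epsilon}{2\bar P}=\left|\frac{P_+-P_-}{P_++P_-}\right|. \tag{5}$$

The first reading suits distant spins and the second suits the strongly coupled core. We use the better one for each pair:

$$w_{ij}=\min(\eta,\kappa_{ij}),\qquad w=\max_{D_{ij}\ne0}w_{ij},\qquad \mathcal M=\sum_{i<j}\frac{|D_{ij}|}{J}\,\frac{w_{ij}}{w}\le\frac M2 . \tag{6}$$

**Theorem 1.** *For every bath and echo sequence with $0<w\le1/2$, there is a real phase $\varphi$ such that*

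$$\big|L-e^{-\chi+i\varphi}\big|\le K\mathcal Mw^4,\qquad|\varphi|\le K\mathcal Mw^3,\qquad\chi\le K\mathcal Mw^2. \tag{7}$$

At fixed $JT$, appreciable decay requires $\mathcal Mw^2\gtrsim1$. When $\mathcal Mw^2$ is of order one, the Gaussian model gives both $|L|$ and $\mathrm{Re}\,L$ with an error $O(1/\mathcal M)$. The theorem thus covers an order-one loss of coherence, beyond the reach of low-order perturbation theory for $L$.

Since $w\le\eta$, every CPMG sequence with $\eta\le1/2$ obeys

$$\big||L|-e^{-\chi}\big|\le ce^{cJt}\,\mathcal M\left|\frac{P_+-P_-}{P_++P_-}\right|^4, \tag{8}$$

however large the hyperfine couplings and the pulse number are. Closeness to a CT is not necessary, because small $\kappa_{ij}$ make $w$ small at any field.

*Characterization of the noise at arbitrary field*. Far from a CT, both $\eta$ and $\kappa_{ij}$ can be large. A Gaussian formula still holds if the filter is allowed to be nonlinear in the control. Write Eq. (4) as $\bar H(s)\pm V(s)$, where

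$$V(s)=\sum_{i<j}D_{ij}\sin\!\big[\tfrac12\epsilon A_{ij}F(s)\big]\left(ie^{i\bar PA_{ij}s}I_i^+I_j^-+\text{h.c.}\right).$$

Let $\bar U(s)$ be the propagator of $\bar H$, and define

$$\chi_d=2\Big\|\int_0^t\bar U^\dagger V\bar U\,ds\Big\|_F^2,\qquad\theta_i=t\sum_j|D_{ij}|\min(1,\kappa_{ij}). \tag{9}$$

Put $\theta=\max_i\theta_i\le Jt$ and $\Lambda=\theta\sum_i\theta_i$. Like $\chi$, the exponent $\chi_d$ involves only two-point correlations.

**Theorem 2.** *For every bath, echo sequence and $P_\pm$, there is a real $\varphi$ with $|\varphi|\le K\Lambda\theta$ such that*

$$\big|L-e^{-\chi_d+i\varphi}\big|\le K\Lambda\theta^2. \tag{10}$$

*Moreover, $|e^{-\chi_d}-e^{-\chi_p}|\le cJt\sqrt\Lambda$, where*

$$\chi_p=\sum_{i<j}D_{ij}^2\,\Big|\int_0^te^{i\bar PA_{ij}s}\sin\!\big[\tfrac12\epsilon A_{ij}F(s)\big]ds\Big|^2. \tag{11}$$

Equation (11) is the familiar lowest-order pair exponent [11]. Theorem 2 supplies an error bound for it.

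*Comparison with all classical noise models*. By a classical model we mean any real random process $\xi(s)$ whose law does not depend on the pulses. Its coherence is $L_{\rm cl}=\mathbb E\exp(-i\int f\xi\,ds)$. The process may be non-Gaussian, nonstationary, and fitted separately to each bath and field.

Divide $[0,t]$ into three consecutive windows. A setting $a\in\{0,1\}$ fixes $f$ in the two outer windows. A setting $b\in\{0,1\}$ and an overall sign $\varsigma=\pm1$ fix $f$ in the middle window. From the eight resulting signals, form

$$S_{ab}=\tfrac12\sum_{\varsigma}\mathrm{Re}\,L_{ab\varsigma},\qquad\Delta=S_{00}+S_{01}+|S_{10}-S_{11}|-2. \tag{12}$$

Classically the accumulated phase has the form $\alpha_a+\varsigma\psi_b$, so $S_{ab}=\mathbb E(\cos\alpha_a\cos\psi_b)$. Since $|y_0+y_1|+|y_0-y_1|\le2$ for $y_b=\cos\psi_b$, every classical model has $\Delta\le0$. A bath with $\Delta>0$ therefore forces every classical model to miss at least one of the eight values of $\mathrm{Re}\,L$ by $\Delta/4$ or more.

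This is the algebra of the Clauser–Horne–Shimony–Holt inequality [12]. The idea of detecting back-action with an interval placed between two probing intervals is due to Fink and Bluhm and was realized by Bethke *et al.* [13]. Their scheme correlates separate readouts, whereas Eq. (12) needs only ensemble-averaged echoes.

**Theorem 3.**

*(a) For every sufficiently large $n$, there are a bath of $n$ pairs and eight sequences of at most 16 pulses on which every classical model has a maximum error of at least $0.008/n$. For these, $JT$ is bounded, $\mathcal M=n$, and $w$ is of order $n^{-1/2}$.*

*(b) Fix $\bar P$ and a single pair with $D_{12}A_{12}\neq0$. As $\epsilon\to0$, there are sequences of duration $O(\epsilon^{-2})$ for which $w\to0$ and $\Delta\to1$.*

*(c) Let $\bar P=0$, as in the high-field limit, and take windows of lengths $t_0,4t_0,t_0$. For $a=0$, each outer window holds CPMG-2. For $a=1$, $f=+1$ in the first window and $f=-1$ in the last. The middle window holds CPMG-$2k_b$. For any interacting baths with $Jt\to0$ and $\Lambda$ bounded,*

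$$\Delta=\big|e^{-\chi_p(k_0)}-e^{-\chi_p(k_1)}\big|+o(1),$$

$$\chi_p(k)=4t_0^2\sum_{i<j}D_{ij}^2\left[\frac{1-\cos z_{ij}}{z_{ij}}+2\sin z_{ij}\,\frac{\sin(z_{ij}/k)}{z_{ij}/k}\right]^2,\qquad z_{ij}=\tfrac12\epsilon A_{ij}t_0. \tag{13}$$

Part (a) matches Theorem 1. In the worst case at fixed $JT$, the Gaussian model is as accurate as any classical model up to a constant factor. Fitting higher classical cumulants cannot improve the order $1/\mathcal M$.

Part (b) shows that the criterion of Ref. [2] needs a restriction on time. The back-action there is arbitrarily weak compared with the pair frequency, yet every classical model errs by nearly $1/4$. In particular, $K$ cannot be replaced by a constant.

In part (c), each term with $0<|z_{ij}|<\pi$ increases strictly with $k$. Suppose, for example, that each spin has a bounded number of comparable couplings, that the $|z_{ij}|$ stay in a closed subinterval of $(0,\pi)$, and that $t_0^2\sum D_{ij}^2$ is of order one. Then $\Delta$ is of order one for fixed $k_0\ne k_1$. Such a bath is Gaussian in the sense of Theorem 2, but no classical noise reproduces it.

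*Limitations and consequences for DD noise spectroscopy*. For CPMG sequences of a given duration, the error bound in Eq. (7) does not increase with $N$. One spectrum, the Fourier transform of $C$, therefore describes all pulse numbers to this absolute accuracy. Conversely, a measured $\Delta>0$ excludes every classical spectrum and every set of classical polyspectra.

The values of $P_\pm$ quoted for the four fields of Ref. [2] give $\eta\approx0.006$, $0.34$, $1.4$ and $13$. This is the order in which the deviations reported there grow. Our constants are not optimized, however, and they do not numerically certify the one-second experiments, for which $JT\gg1$. For untruncated dipolar couplings, $J$ also grows logarithmically with the sample size. The best possible dependence of $K$ on $JT$ remains open.

*Summary*. We have bounded the error of the classical Gaussian model for an interacting nuclear spin bath. The error is of fourth order in the distance from a CT, uniformly in the hyperfine strength and the CPMG pulse number, and no classical noise improves on this order in the worst case. At long times or high field, eight echo measurements can rule out classical noise altogether.

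## Supplementary Material

### A. A Gaussian approximation lemma

Let $U(u,\lambda)$, with $0\le u\le u_1$ and $|\lambda|\le1$, be the propagator of $\mathcal H=\sum_{i<j}k_{ij}(u,\lambda)$. Each $k_{ij}$ is Hermitian, acts on spins $i$ and $j$, and is smooth in $\lambda$. Put $W=U(u_1,\lambda)$ and $G=iW^\dagger\partial_\lambda W$. Assume the following for some $\Gamma,g,w>0$, for all $\lambda$, and for $m=0,\dots,3$:

1. $W(0)=1$ and $W(-\lambda)=W(\lambda)^\dagger$.
2. $\int du\,\max_i\sum_j\|\partial_\lambda^mk_{ij}\|\le\Gamma w^m$.
3. $G=\sum_\alpha\int U^\dagger Y_\alpha U\,du$, where each $Y_\alpha(u,\lambda)$ is traceless and acts on at most three spins, and $\sum_\alpha\int\|\partial_\lambda^mY_\alpha\|\,du\le gw^m$.

**Lemma.** *Let $\chi_0=\frac12\mathrm{tr}\,G(0)^2$. With $K\le ce^{c\Gamma}$, there is a real $\varphi$ such that*

$$|\mathrm{tr}\,W(1)-e^{-\chi_0+i\varphi}|\le Kgw^3,\qquad|\varphi|\le Kgw^2,\qquad\chi_0\le Kgw.$$

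The proof adapts two tools from probability to time-ordered operators: Tikhomirov's differential equation for a characteristic function, and the integration by parts of the Malliavin–Stein method [14].

*Step 1: locality.* Let $\mu$ label a site and a spin component. Define the derivations $\delta_\mu X=i[I_\mu,X]$ and $\delta_0=w^{-1}\partial_\lambda$. Note that $\|\delta_\mu X\|\le\|X\|$ and that $\delta_0$ commutes with every $\delta_\mu$. For $k\le3$, set

$$|X|_k=\sum_{m+n\le k}\ \sum_{\mu_1,\dots,\mu_n}\|\delta_0^m\delta_{\mu_1}\cdots\delta_{\mu_n}X\|.$$

The Leibniz rule gives $|XX'|_k\le c|X|_k|X'|_k$. We claim that any $Y$ acting on at most three spins obeys

$$|U^\dagger YU|_3\le K\max_{m\le3}\|\delta_0^mY\|. \tag{A1}$$

Let $X(u')$ be $Y$ in the Heisenberg picture of the interval $[u',u]$. Then $X(u)=Y$, $X(0)=U^\dagger YU$ and $\partial_{u'}X=-i[\mathcal H,X]$. For a word $\mathsf d$ in the derivations,

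$$\partial_{u'}\mathsf dX=-i[\mathcal H,\mathsf dX]-i\sum_{\mathsf d',\mathsf d''}\sum_{i<j}[\mathsf d'k_{ij},\mathsf d''X].$$

The sum runs over splittings of $\mathsf d$ into two subwords, with $\mathsf d'$ nonempty. The first term preserves the operator norm.

For the other terms, expand $\mathsf d'k_{ij}$ in products of spin operators. This gives

$$\|[\mathsf d'k_{ij},\mathsf d''X]\|\le c\,\|\mathsf d'k_{ij}\|\sum_{\nu\text{ at }i\text{ or }j}\|\delta_\nu\mathsf d''X\|.$$

The word $\delta_\nu\mathsf d''$ is no longer than $\mathsf d$. Also, $\mathsf d'k_{ij}$ vanishes unless every site in $\mathsf d'$ is $i$ or $j$, which leaves a bounded number of words $\mathsf d'$ for each pair.

Summing over all words shows that $|X|_3$ grows at a relative rate of at most $c\sum_{m\le3}\max_i\sum_j\|\delta_0^mk_{ij}\|$. By assumption 2, this rate integrates to at most $c\Gamma$. Since $|Y|_3\le c\max_m\|\delta_0^mY\|$, Gronwall's inequality proves (A1).

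*Step 2: integration by parts.* Let $E_i$ be the normalized partial trace over spin $i$, and let

$$\mathcal N=\sum_i(1-E_i)=-\tfrac12\sum_\mu\delta_\mu^2 .$$

This operator commutes with all the derivations. Its kernel consists of the multiples of the identity, on which we set $\mathcal N^{-1}=0$.

We have $e^{-r\mathcal N}=\prod_i[e^{-r}+(1-e^{-r})E_i]$, and each factor is a contraction. If $E_iX=0$ for some $i$, then $\|e^{-r\mathcal N}X\|\le e^{-r}\|X\|$, and integration over $r$ gives $\|\mathcal N^{-1}X\|\le\|X\|$. This applies to every operator $\mathsf d\,\delta_\mu X$, with $i$ the site of $\mu$. Hence

$$\sum_\mu|\delta_\mu\mathcal N^{-1}X|_k\le|X|_{k+1}. \tag{A2}$$

Since $W(0)=1$,

$$W^\dagger\delta_\mu W=i(W^\dagger I_\mu W-I_\mu)=\lambda wB_\mu,\qquad B_\mu(\lambda)=i\int_0^1\big[\delta_0(W^\dagger I_\mu W)\big](r\lambda)\,dr.$$

By (A1), $|B_\mu|_2\le K$. Define $RX=\frac12\sum_\mu B_\mu\,\delta_\mu\mathcal N^{-1}X$. Then (A2) gives $|RX|_k\le K|X|_{k+1}$ for $k\le2$.

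Put $Z=\mathrm{tr}\,W$. Write $X=\mathrm{tr}X+\mathcal N\mathcal N^{-1}X$ and move one $\delta_\mu$ onto $W$ under the trace. This yields the exact identity

$$\mathrm{tr}(WX)=Z\,\mathrm{tr}X+\lambda w\,\mathrm{tr}(W\,RX). \tag{A3}$$

*Step 3: the differential equation.* Assumption 3 and (A1) give $\mathrm{tr}\,G=0$ and $|G|_3\le Kg$. Apply (A3) three times to $iZ'=\mathrm{tr}(WG)$:

$$iZ'=\big[\lambda w\,\mathrm{tr}RG+\lambda^2w^2\,\mathrm{tr}R^2G\big]Z+\lambda^3w^3\,\mathrm{tr}(W\,R^3G).$$

Because $|R^nG|_{3-n}\le Kg$, we have $\|\partial_\lambda^mR^nG\|\le Kgw^m$ for $m+n\le3$. Taylor expansion of the bracket, together with $|Z|\le1$, gives

$$Z'=(p_1\lambda+p_2\lambda^2)Z+\rho(\lambda),$$

where $|p_1|\le Kgw$, $|p_2|\le Kgw^2$ and $|\rho|\le Kgw^3|\lambda|^3$.

It follows that $Z=1+p_1\lambda^2/2+p_2\lambda^3/3+O(\lambda^4)$. Differentiating $W'=-iWG$ gives $p_1=Z''(0)=-2\chi_0$. The symmetry $Z(-\lambda)=Z(\lambda)^*$ gives $p_2=3i\varphi$ with $\varphi$ real. Therefore

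$$Z(1)-e^{-\chi_0+i\varphi}=\int_0^1e^{-\chi_0(1-\lambda^2)+i\varphi(1-\lambda^3)}\rho(\lambda)\,d\lambda.$$

Since $\chi_0\ge0$, the modulus of the right side is at most $Kgw^3$. ∎

*Finite-range couplings.* The exponential in $K$ enters only through (A1). Suppose the couplings have finite range on a three-dimensional lattice and $Y$ acts on neighboring spins, as it does in all applications below. Constants in this paragraph may depend on the lattice and the range.

By Duhamel's formula, each term of $|U^\dagger YU|_3$ is bounded by sums and time integrals of nested commutators of at most four operators. One is an evolved $\delta_0^mY$, and the others are operators $I_\mu$ or evolved $\delta_0^mk_{ij}$. By the Lieb–Robinson bound [15], each can be truncated to within a distance $l$ of its original support, with relative error $ce^{c\Gamma-l/c}$. A nested commutator vanishes if the supports of its entries split into two disjoint groups.

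A configuration of diameter $d$ therefore contributes at most $c\min(1,e^{c\Gamma-d/c})$ times the product of the norms. The sum over at most three positions costs $c(1+\Gamma)^9$, and the time integrals cost $c(1+\Gamma)^3$. Thus (A1) holds with $K=c(1+\Gamma)^{12}$, and every later $K$ is polynomial.

### B. Proof of Theorem 1

We take $W=U_-^\dagger U_+$. It is a single propagator that runs forward along the $+$ branch and backward along the $-$ branch. With $G_\pm=iU_\pm^\dagger\partial_\lambda U_\pm$, we have $G=G_+-W^\dagger G_-W$. Assumptions 2 and 3 can therefore be checked on each branch separately. In every family below, $\lambda\to-\lambda$ exchanges the branches, which gives assumption 1.

We also use an elementary bound. Let $X_\alpha$ be traceless operators, each acting on at most three spins. Terms with disjoint supports are orthogonal, so

$$\Big\|\sum_\alpha X_\alpha\Big\|_F^2\le3\Big(\sum_\alpha\|X_\alpha\|\Big)\max_i\sum_{\alpha\ni i}\|X_\alpha\|. \tag{B1}$$

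**Case $w<\eta$.** Here $w_{ij}=\kappa_{ij}$ for all coupled pairs. Replace $\epsilon$ by $\lambda\epsilon$ in Eq. (4). Then $\|h_{ij}\|\le2|D_{ij}|$, and $\|\partial_\lambda^mh_{ij}\|\le|D_{ij}|\kappa_{ij}^m$ for $m\ge1$. The lemma applies with $Y_\alpha=\pm\partial_\lambda h_{ij}$, $\Gamma=4Jt$ and $g=2Jt\mathcal Mw$.

Equation (2) gives $G(0)=\epsilon\int f(s)\,e^{iH_0s}\beta e^{-iH_0s}ds$. Hence $\chi_0=\chi$, and Eq. (7) follows.

**Case $w=\eta\le1/2$.**

*Change of time variable.* On branch $\pm$, use $u=s\pm\eta F(s)$. This is an increasing map of $[0,t]$ onto itself. Let $s_\pm(u)$ be its inverse and put $f_\pm(u)=f(s_\pm(u))$. The generator (4) becomes $s_\pm'(u)H(\bar Pu)$, with

$$s_\pm'=\frac{1\mp\eta f_\pm}{1-\eta^2}=1+y\pm v,$$

$$v=-\frac{\eta\bar f}{1-\eta^2},\qquad y=\frac{\eta^2-\eta(f_+-f_-)/2}{1-\eta^2},\qquad \bar f=\frac{f_++f_-}{2}.$$

The function $f_\pm$ switches at the times $t_k\pm\eta F(t_k)$, so $\int|f_+-f_-|\,du\le4\eta N\tau$. Thus $|v|,|y|\le2\eta$ and $\int|y|\,du\le3\eta^2T$.

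From $s_\pm-u=\mp\eta F(s_\pm)$ we obtain

$$\int_0^uv=-\tfrac\eta2\big[F(s_+)+F(s_-)\big],\qquad\int_0^uy=-\tfrac\eta2\big[F(s_+)-F(s_-)\big]. \tag{B2}$$

Both integrals vanish at $u=t$. Their moduli are at most $\eta\tau$ and $\eta^2\tau$ respectively, because $|s_+-s_-|\le2\eta\tau$.

We interpolate with the generators $rH(\bar Pu)$, where $r=1+\lambda^2y\pm\lambda v$. Since $\int|\partial_\lambda^mr|\,du\le c\eta^mT$, assumption 2 holds with $\Gamma=cJT$.

*Removing distant spins.* Split $H(\bar Pu)=H_c+H_o$, where the core part $H_c$ contains the pairs with $\kappa_{ij}\ge\eta$. Let $p(u)=\int_0^u\partial_\lambda r$. By (B2), $p(0)=p(t)=0$ and $|\partial_\lambda^mp|\le2\eta^{m+1}\tau$.

In $G_\pm=\int\partial_\lambda r\;U^\dagger(H_c+H_o)U\,du$, integrate the $H_o$ term by parts:

$$G_\pm=\int_0^tU^\dagger\Big\{(\partial_\lambda r)H_c-p\,\partial_uH_o-ipr\,[H_c,H_o]\Big\}U\,du.$$

The braces contain traceless terms on at most three spins. We have $\|\partial_uh_{ij}(\bar Pu)\|=|D_{ij}|\kappa_{ij}/(\eta\tau)$. The time-integrated norms of the $m$th $\lambda$-derivatives are therefore at most:

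- $cT|D_{ij}|\eta^{m+1}$ per core pair, for the first term;
- $ct|D_{ij}|\kappa_{ij}\eta^m$ per outer pair, for the second;
- $cJ\tau T|D_{ij}|\eta^{m+1}$ per core pair, for the third.

Assumption 3 thus holds with $g=cJT(1+JT)\mathcal M\eta$. The lemma gives Eq. (7) with $\chi_0$ in place of $\chi$.

*Comparing the exponents.* Let $H_B(s)=e^{iH_0s}H_Be^{-iH_0s}$, and define the positive measure $\mu$ by $\mathrm{tr}[H_B(s)H_B]=\int e^{i\omega s}d\mu(\omega)$. At $\lambda=0$ we have $G=2\int v(u)H_B(u)\,du$.

Since $\bar P\beta+H_B$ is conserved and $\int f=0$,

$$\epsilon\int f(s)\,e^{iH_0s}\beta e^{-iH_0s}ds=-2\eta\int f(s)H_B(s)\,ds.$$

Writing $\Phi(\omega)=\int_0^tfe^{i\omega s}ds$ and $\bar\Phi(\omega)=\int_0^t\bar fe^{i\omega s}ds$, we find

$$(1-\eta^2)^2\chi_0-\chi=2\eta^2\int\big(|\bar\Phi|^2-|\Phi|^2\big)\,d\mu. \tag{B3}$$

Integration by parts expresses $i\omega\Phi$ as two boundary terms of modulus 1 and $N$ pulse terms of modulus 2. In $i\omega\bar\Phi$, the $k$th pulse term is multiplied by $\cos[\omega\eta F(t_k)]$. Hence $|\bar\Phi-\Phi|\le N\eta^2\tau^2|\omega|$, and both transforms are bounded by $4N/|\omega|$.

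Both are also bounded by $|\omega|\tau t$, because the primitives of $f$ and $\bar f$ vanish at the endpoints and are bounded by $\tau$. Together these bounds give

$$\big||\bar\Phi|^2-|\Phi|^2\big|\le8\eta^2T^2\min(1,\omega^2\tau^2). \tag{B4}$$

Now take $H_c$ and $H_o$ at $u=0$, so that $H_B=H_c+H_o$. The spectral theorem for the map $[H_0,\cdot\,]$ and the triangle inequality give

$$\Big[\int\min(1,\omega^2\tau^2)\,d\mu\Big]^{1/2}\le\|H_c\|_F+\tau\big\|\bar P[\beta,H_o]+[H_c,H_o]\big\|_F\le c(1+J\tau)J\sqrt{\mathcal M}.$$

The last step uses (B1) and the fact that $\tau\bar P\|[\beta,h_{ij}]\|=|D_{ij}|w_{ij}/\eta\le|D_{ij}|$ for outer pairs.

Combining this with (B3), (B4) and $\chi_0\le K\mathcal M\eta^2$ gives $|\chi-\chi_0|\le K\mathcal M\eta^4$. Since $|e^{-\chi}-e^{-\chi_0}|\le|\chi-\chi_0|$, Eq. (7) follows. ∎

### C. Proof of Theorem 2

Apply the lemma to the generators $\bar H\pm\lambda V$. Take the $Y_\alpha$ to be the pair terms of $V$, with $w=\theta$, $\Gamma=2+6Jt$ and $g=\sum_i\theta_i$. Then $G(0)=2\int\bar U^\dagger V\bar U\,ds$, so $\chi_0=\chi_d$. This proves Eq. (10).

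Flip-flop operators of distinct pairs are orthogonal, so $\chi_p=2\|\int V\,ds\|_F^2$. By (B1), $\|[\bar H(s'),V(s)]\|_F\le cJ\sqrt\Lambda/t$. Therefore

$$|\sqrt{\chi_d}-\sqrt{\chi_p}|\le\sqrt2\int_0^t\!ds\int_0^s\!ds'\,\|[\bar H(s'),V(s)]\|_F\le cJt\sqrt\Lambda .$$

The function $e^{-x^2}$ is 1-Lipschitz, which completes the proof. ∎

### D. Proof of Theorem 3

*One pair.* Consider an isolated pair with coupling $D$ and hyperfine difference $A$. Its two polarized states refocus exactly. On the other two states the Hamiltonian is, up to a constant,

$$D\sigma_x+\tfrac12\bar PA\sigma_z\pm\tfrac14\epsilon Af\sigma_z.$$

The pair coherence is thus $\ell=\frac12+\frac14\mathrm{Tr}(u_-^\dagger u_+)$, where $u_\pm\in SU(2)$ are the corresponding propagators.

Let $\omega=(4D^2+\bar P^2A^2)^{1/2}$ and $x=2\epsilon|AD|/\omega^2$. Choose Pauli matrices $\sigma_{1,2,3}$ in which the mean Hamiltonian is $\omega\sigma_3/2$. In the interaction picture the generator is

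$$\pm\tfrac14x\omega f(s)\big[\sigma_1\cos\omega s-\sigma_2\sin\omega s+\zeta\sigma_3\big],$$

where $\zeta$ is independent of $\epsilon$. We fix $D$, $A$ and $\bar P$, and let $x\to0$.

We build sequences from blocks of length $2\pi/\omega$. These are the CPMG-$2k$ blocks $f_k=\mathrm{sgn}\cos k\omega s$ and the Hahn block $f_H=\mathrm{sgn}\sin\omega s$. The Magnus expansion gives the block propagators

$$f_1:\ e^{\mp ix\sigma_1+O(x^2)},\qquad f_H:\ e^{\pm ix\sigma_2+O(x^2)},\qquad f_{k\ge2}:\ e^{iq_kx^2\sigma_3+O(x^3)}, \tag{D1}$$

where the remainders are uniform in $k$ and

$$q_k=\frac1\pi\sum_{l=1,3,\dots}\frac1{l^2(k^2l^2-1)}.$$

To verify the last entry, note that $f_k$ has cosine coefficients $\pm4/(\pi l)$ at the frequencies $kl\omega$, with $l$ odd. For $k\ge2$ the first Magnus term therefore vanishes.

The $\sigma_1$ and $\sigma_2$ parts of the second term are proportional to the real and imaginary parts of $\int f_kF_ke^{i\omega s}ds$, where $F_k$ is the primitive of $f_k$. This integral is zero because $f_kF_k$ has period $2\pi/k\omega$.

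The remaining part is $-i(x\omega/4)^2\sigma_3\int f_kQ\,ds$, with $Q(s)=\int_0^sf_k(s')\sin\omega(s-s')\,ds'$. A component $\cos m\omega s$ of $f_k$ contributes $(\cos m\omega s-\cos\omega s)/[\omega(1-m^2)]$ to $Q$. Orthogonality of the cosines then gives $q_k$.

*Part (a).* Take $n$ identical, mutually uncoupled pairs, and choose $\epsilon$ so that $x=n^{-1/2}$. Each window holds one block. The outer blocks are $(f_2,f_2)$ for $a=0$ and $(f_1,f_H)$ for $a=1$. The middle block is $\varsigma f_k$ with $k=2+b$. Including sign changes between windows, at most 16 pulses are used. Also $JT$ is bounded, $\mathcal M=n$, $w\propto x$ and $L=\ell^n$.

For $a=0$, (D1) gives $u_+-u_-=O(x^3)$. In $SU(2)$ we have $1-\ell=\frac14\|u_+-u_-\|^2$. Hence $1-\ell=O(x^6)$ and $S_{0b}=1-O(x^4)$.

For $a=1$, label the window propagators $u_{1\pm},u_{2\pm},u_{3\pm}$. Then

$$\mathrm{Tr}(u_-^\dagger u_+)=\mathrm{Tr}(Q_1u_{2-}^\dagger Q_3u_{2+}),\qquad Q_1=u_{1+}u_{1-}^\dagger,\quad Q_3=u_{3-}^\dagger u_{3+}.$$

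Reversing $x$ inverts $Q_1$ and $Q_3$, so their logarithms are odd in $x$. Thus $Q_1=e^{-2ix\sigma_1+O(x^3)}$ and $Q_3=e^{2ix\sigma_2+O(x^3)}$.

Separate the middle exponent into even and odd parts, $u_{2\pm}=e^{B\pm\varsigma B'}$. Here $B=iq_kx^2\sigma_3+O(x^4)$, and $B'=O(x^3)$ is traceless. Then

$$u_{2-}^\dagger Q_3u_{2+}=Q_3-[B,Q_3]+\varsigma\{B',Q_3\}+O(x^5).$$

Taking the trace with $Q_1$ gives

$$\ell=\ell_0-4q_kx^4+\varsigma m_kx^4+O(x^5),$$

where $m_k$ is a constant and $\ell_0=\frac12+\frac14\mathrm{Tr}(Q_1Q_3)=1-2x^2+O(x^3)$ is independent of $k$ and $\varsigma$.

Raising $\ell$ to the power $n$ and averaging over $\varsigma$ yields $S_{1b}=\ell_0^n[1-4q_kx^2+O(x^3)]$. Therefore

$$\frac\Delta4=\frac{e^{-2}(q_2-q_3)+o(1)}{n}.$$

Every term of $q_2-q_3$ is positive, and the first is $5/(24\pi)$. Hence $e^{-2}(q_2-q_3)>0.008$.

*Part (b).* Take one pair. Each outer window holds $\lfloor\pi/(4x)\rfloor$ blocks. For $a=0$ they are all $f_2$. For $a=1$ they are $f_1$ in the first window and $-f_1$ in the last.

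The middle window holds $\lfloor\pi/(2q_2x^2)\rfloor$ blocks $\varsigma f_k$. For $b=1$ we take $k=2$. For $b=0$ we let $k\to\infty$ as $x\to0$, so that $q_k\to0$.

The remainders in (D1) add up to $O(x)$. On both branches, the middle propagator therefore tends to $1$ for $b=0$ and to $i\sigma_3$ for $b=1$. The outer propagators tend to $1$ for $a=0$. For $a=1$ they tend to $e^{\mp i\pi\sigma_1/4}$ in the first window and $e^{\pm i\pi\sigma_1/4}$ in the last.

It follows that $u_+-u_-\to0$ unless $a=b=1$. In that case $u_\pm\to\pm i\sigma_2$, so $\ell\to0$. Thus $S_{00},S_{01},S_{10}\to1$ and $S_{11}\to0$, which gives $\Delta\to1$. Finally, $\tau\le\pi/(2\omega)$, so $w\to0$.

*Part (c).* Since $\theta\le Jt\to0$, Theorem 2 gives $L=e^{-\chi_p}+o(1)$ for all eight sequences.

For $a=0$, the values of $F$ are distributed symmetrically about zero in each window. Equation (11) with $\bar P=0$ then gives $\chi_p=0$.

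For $a=1$, each outer window contributes $t_0(1-\cos z_{ij})/z_{ij}$ to the integral in Eq. (11). In the middle window, $F$ is uniformly distributed over $[t_0-t_0/k_b,\;t_0+t_0/k_b]$ for either sign $\varsigma$. This window contributes $4t_0\sin z_{ij}\,\sin(z_{ij}/k_b)/(z_{ij}/k_b)$. Substitution in Eqs. (11) and (12) gives Eq. (13). ∎

## References

[1] G. Wolfowicz *et al.*, Nat. Nanotechnol. **8**, 561 (2013).

[2] W.-L. Ma, G. Wolfowicz, S.-S. Li, J. J. L. Morton, and R.-B. Liu, Phys. Rev. B **92**, 161403(R) (2015); arXiv:1505.01604.

[3] W. M. Witzel, K. Young, and S. Das Sarma, Phys. Rev. B **90**, 115431 (2014).

[4] S. Hernández-Gómez, F. Poggiali, P. Cappellaro, and N. Fabbri, Phys. Rev. B **98**, 214307 (2018).

[5] B. Gu and I. Franco, J. Chem. Phys. **151**, 014109 (2019).

[6] P. Szańkowski and Ł. Cywiński, Sci. Rep. **10**, 22189 (2020).

[7] N. Makri, J. Phys. Chem. B **103**, 2823 (1999).

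[8] D. Goderis, A. Verbeure, and P. Vets, Commun. Math. Phys. **128**, 533 (1990).

[9] M. Cramer, F. G. S. L. Brandão, M. Guţă, Á. M. Alhambra, and M. Scandi, arXiv:2605.03829.

[10] F. Mascherpa, A. Smirne, S. F. Huelga, and M. B. Plenio, Phys. Rev. Lett. **118**, 100401 (2017); Z. Huang, Y. Zhu, G. Park, and L. Lin, arXiv:2411.08741.

[11] W. M. Witzel and S. Das Sarma, Phys. Rev. B **74**, 035322 (2006); W. Yao, R.-B. Liu, and L. J. Sham, Phys. Rev. B **74**, 195301 (2006); S. K. Saikin, W. Yao, and L. J. Sham, Phys. Rev. B **75**, 125314 (2007).

[12] J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys. Rev. Lett. **23**, 880 (1969).

[13] T. Fink and H. Bluhm, arXiv:1402.0235; P. Bethke *et al.*, Phys. Rev. Lett. **125**, 047701 (2020).

[14] A. N. Tikhomirov, Theory Probab. Appl. **25**, 790 (1980); I. Nourdin and G. Peccati, Probab. Theory Relat. Fields **145**, 75 (2009).

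[15] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019).
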